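\documentclass[leqno,a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{enumerate}
\usepackage{hyperref}

\newtheorem{Th}{Theorem}[section]
\newtheorem{Prop}[Th]{Proposition}
\newtheorem{Lemma}[Th]{Lemma}
\newtheorem{Thx}{Theorem}
\renewcommand{\theThx}{\Alph{Thx}}
\theoremstyle{definition}
\newtheorem{Remark}[Th]{Remark}
\newtheorem{Def}[Th]{Definition}

\newcommand{\cf}{\mathscr{F}}
\newcommand{\fec}{\mathscr{F}_{\rm ec}}
\newcommand{\Cec}{\mathscr{C}_{\mathscr{F}_{\rm ec}}}
\newcommand{\ca}{\mathcal{A}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\vep}{\varepsilon}
\newcommand{\bfu}{\boldsymbol{u}}
\newcommand{\bfv}{\boldsymbol{v}}
\newcommand{\ind}[1]{\mathbf{1}_{#1}}
\DeclareMathOperator*{\Av}{Av}
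\DeclareMathOperator{\re}{Re}

\begin{document}

\title{A short proof of Veech's conjecture\\ and of its extension to characteristic classes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Kanigowski, Ku\l aga-Przymus, Lema\'nczyk and de la Rue described, in terms of Furstenberg systems, the bounded sequences orthogonal to every topological system whose ergodic measures lie in a given characteristic class. The zero entropy case settled a conjecture of Veech. We give a short self-contained proof of their theorem, including its subsequence and logarithmic versions. It needs neither Hansel models, nor a lifting lemma, nor Rokhlin towers. The main step is to multiply a stationary process by an explicit weight which is mostly close to~$1$ and vanishes almost everywhere for each unwanted ergodic measure. The same argument computes the supremum of the correlations of a sequence with the class.
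\end{abstract}

\tableofcontents

\section{Introduction}

By a topological system $(X,T)$ we mean a homeomorphism of a compact metric space, and by a measure-theoretic system an automorphism of a standard Borel probability space. We write $M(X)$ for the Borel probability measures on $X$, with the weak-$\ast$ topology, and $M(X,T)$, $M^e(X,T)$ for the invariant and the ergodic ones. Let $\D\subset\C$ be the closed unit disc, let $S$ be the left shift on $\Omega:=\D^{\Z}$, and put $\pi_0(y):=y_0$. A \emph{subshift} is a non-empty closed set $W\subset\Omega$ with $SW=W$. The orbit closure of $\bfv\in\Omega$ is denoted by $X_{\bfv}$.

\paragraph{Orthogonality and Furstenberg systems}
Put $\Av_{n\leq N}c(n):=\frac1N\sum_{n=1}^N c(n)$. A bounded function $\bfu\colon\N\to\C$ is \emph{orthogonal} to a class $\mathscr{C}$ of topological systems, in symbols $\bfu\perp\mathscr{C}$, if
\begin{equation}\label{eq:ort}
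\lim_{N\to\infty}\Av_{n\leq N}\bfu(n)f(T^nx)=0
\end{equation}
whenever $(X,T)\in\mathscr{C}$, $f\in C(X)$ and $x\in X$. Sarnak's conjecture \cite{Sa} is the assertion that the M\"obius function is orthogonal to the systems of zero topological entropy.

After rescaling $\bfu$ and extending it arbitrarily to $\Z$, we may assume that $\bfu\in\Omega$. We call $\bfu$ \emph{generic for $\kappa$ along} an increasing sequence $(N_k)$ if $\Av_{n\leq N_k}\delta_{S^n\bfu}\to\kappa$. The measures $\kappa\in M(\Omega,S)$ which arise in this way are the \emph{Furstenberg systems} of $\bfu$, and they form the set $V_S(\bfu)$. In any topological system, a measure for which some point is generic along some sequence is called \emph{visible}.

\paragraph{Characteristic classes and Veech's conjecture}
We follow the terminology of \cite{KKLR}. For brevity, an invariant measure is said to be in a class when the system it defines is.

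\begin{Def}
A non-empty class $\cf$ of measure-theoretic systems is \emph{characteristic} if isomorphic copies, factors and countable joinings of its members are again members. A system is in $\fec$ if almost all its ergodic components are in $\cf$. A topological system is in $\Cec$ if all its visible measures are in $\fec$.
\end{Def}

As we recall in Section~\ref{s:char}, $\Cec$ consists of the topological systems whose ergodic measures are all in $\cf$, and each $\kappa\in M(\Omega,S)$ has a largest factor $\sigma$-algebra in $\fec$. We denote this factor by $\ca(\kappa)$. Our purpose is to give a simple proof of the main theorem of \cite{KKLR}.

\begin{Thx}[Kanigowski, Ku\l aga-Przymus, Lema\'nczyk, de la Rue]\label{t:A}
For every characteristic class $\cf$ and every bounded $\bfu\colon\N\to\C$, the relation $\bfu\perp\Cec$ is equivalent to the Veech condition
\begin{equation}\label{eq:veech}
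\pi_0\perp L^2(\ca(\kappa))\quad\text{for all }\kappa\in V_S(\bfu).
\end{equation}
\end{Thx}

If $\cf$ is the zero entropy class, then $\ca(\kappa)$ is the Pinsker factor and $\Cec$ is the class of systems of zero topological entropy. For this class and the M\"obius function, Veech \cite{Ve} showed that \eqref{eq:veech} is sufficient (see also \cite{AKLR1}) and conjectured that it is necessary.

We deduce Theorem~\ref{t:A} from a formula which concerns one Furstenberg system at a time.

\begin{Thx}\label{t:B}
Let $\cf$ be a characteristic class and let $\bfu\in\Omega$ be generic for $\kappa$ along $(N_k)$. Then
\begin{equation}\label{eq:formula}
\sup\ \limsup_{k\to\infty}\Big|\Av_{n\leq N_k}\bfu(n)f(T^nx)\Big|
=\big\|\E^\kappa(\pi_0\,|\,\ca(\kappa))\big\|_{L^1(\kappa)},
\end{equation}
the supremum being taken over $(X,T)\in\Cec$, $x\in X$ and continuous $f\colon X\to\D$.
\end{Thx}

\begin{Remark}\label{r:versions}
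As in \cite{KKLR}, Theorem~\ref{t:A} holds along any prescribed increasing sequence $(N_\ell)$: one takes the limit in \eqref{eq:ort} along $(N_\ell)$, and keeps in \eqref{eq:veech} the measures obtained along subsequences of $(N_\ell)$. Both theorems also hold for logarithmic averages. See Sections~\ref{s:proofA} and~\ref{s:log}.
\end{Remark}

\paragraph{Methods and earlier work}
The difficult half of Theorem~\ref{t:A} is the necessity of \eqref{eq:veech}. Starting from a measurable factor, one has to produce a topological system in which \emph{every} ergodic measure is under control. The proof in \cite{KKLR} has three ingredients:
\begin{itemize}
\item Hansel's non-ergodic extension \cite{Ha} of the Jewett--Krieger theorem, quoted to obtain a model of $\ca(\kappa)$ in $\Cec$;
\item a lifting lemma in the spirit of \cite{CDS}, proved with Rokhlin towers and a random construction, which realizes any joining by a sequence of long pieces of orbits;
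\item the passage from orthogonality to the strong MOMO property, adapted from \cite{AKLR2}.
\end{itemize}
The authors also mention an earlier argument, based on another lifting lemma and on symbolic Hansel models. The later papers \cite{GLR,ADKL} quote Theorem~\ref{t:A} and keep the lifting lemma as a basic tool. We know of no earlier proof which avoids these constructions.

The proof below uses instead two elementary statements.
\begin{itemize}
\item The \emph{damping lemma} (Proposition~\ref{p:damp}) takes the place of Hansel's theorem. To detect a correlation we do not need an exact model of a process, so we may multiply the process by a weight $\phi$ which is mostly close to~$1$. Our weight penalizes, at a sparse sequence of scales, the distance from the empirical measures of a point to a compact set of ergodic measures in $\cf$. It is only semicontinuous, but it satisfies $\phi\circ S=a\phi$ with $a$ continuous. For this reason, passing to a limit of damped orbits changes the weight by no more than a constant factor.
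\item The \emph{concatenation lemma} (Proposition~\ref{p:conc}) takes the place of the other two ingredients. We need a lower bound for one integral and not a whole joining. So it suffices to choose, on each block, the word that correlates best with $\bfu$.
\end{itemize}
The results used without proof are the ergodic theorem, the ergodic decomposition, disintegration and regularity of measures, Egorov's theorem and the law of large numbers.

The damping lemma and formula \eqref{eq:formula} are, to our knowledge, new. Other ideas are borrowed. Section~\ref{s:char} and the upper bound in \eqref{eq:formula} follow \cite{LPT,Ru,KKLR} and are included to keep the paper self-contained. Gluing longer and longer pieces of orbits without creating new invariant measures comes from \cite{ALR,AKLR2}. Tao \cite{Ta} also builds a deterministic sequence from well correlated pieces chosen block by block. In zero entropy, the idea of gaining topological control at the cost of a set of small density appears in Weiss's description of completely deterministic sequences \cite{We}. Finally, the region under a semicontinuous invariant graph is a familiar object in the study of pinched skew products \cite{Ke}.

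\section{Characteristic classes}\label{s:char}

Fix a characteristic class $\cf$. It contains the one-point system, which is a factor of every system. The ergodic decomposition of an invariant measure $\lambda$ is written $\lambda=\int\mu\,dP_\lambda(\mu)$, where $P_\lambda$ is a uniquely determined probability on the set of ergodic measures. Thus $\lambda$ is in $\fec$ when $P_\lambda$ is carried by a Borel set of ergodic measures in~$\cf$.

\begin{Lemma}\label{l:ec}
The class $\fec$ is characteristic. A topological system is in $\Cec$ if and only if all its ergodic measures are in $\cf$, and then all its invariant measures are in $\fec$.
\end{Lemma}

\begin{proof}
Let $q$ be a factor map from $\lambda$ to $\lambda'$. For $P_\lambda$-a.e.\ $\mu$, the measure $q_*\mu$ is an ergodic factor of $\mu$. By uniqueness, $P_{\lambda'}$ is the image of $P_\lambda$ under $q_*$. Hence $\fec$ is closed under factors and isomorphisms.\footnote{The image under $q_*$ of a Borel set of full $P_\lambda$-measure is analytic, so it contains a Borel set of full $P_{\lambda'}$-measure.} Now let $\lambda$ be a countable joining of systems in $\fec$, and let $q$ run over the coordinate projections. We see that $P_\lambda$-a.e.\ $\mu$ is a joining of systems in $\cf$, so $\lambda$ is in $\fec$.

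Ergodic measures are visible by the ergodic theorem, so in a system from $\Cec$ they are all in $\cf$. Conversely, if all ergodic measures are in $\cf$, then all invariant measures are in $\fec$ by definition.
\end{proof}

\begin{Lemma}[cf.\ \cite{LPT,Ru}]\label{l:join}
Each $\kappa\in M(\Omega,S)$ has a largest factor $\ca(\kappa)$ in $\fec$. Moreover, let $(X,T)\in\Cec$, let $\rho=\int\delta_y\otimes\rho_y\,d\kappa(y)$ be an $S\times T$-invariant probability on $\Omega\times X$, and let $f\in C(X)$. Then $f_\rho(y):=\int f\,d\rho_y$ is $\ca(\kappa)$-measurable modulo $\kappa$.
\end{Lemma}

\begin{proof}
Since $L^2(\kappa)$ is separable, the join of all factors in $\fec$ is, modulo $\kappa$, the join of countably many of them. It is therefore in $\fec$, and we take it as $\ca(\kappa)$.

Invariance of $\rho$ gives $\rho_{Sy}=T_*\rho_y$ for a.e.\ $y$. So the measure $\tilde\rho:=\int\delta_y\otimes\rho_y^{\otimes\N}\,d\kappa(y)$ on $\Omega\times X^{\N}$ is invariant under $S\times T\times T\times\cdots$. Its marginal on $X^{\N}$ is a countable joining of $T$-invariant measures, hence is in $\fec$ by Lemma~\ref{l:ec}. By the law of large numbers,
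\[
f_\rho(y)=\lim_{m\to\infty}\frac1m\sum_{i=1}^m f(x_i)\quad\text{for $\tilde\rho$-a.e.\ }(y,x_1,x_2,\ldots).
\]
Thus the process $(f_\rho\circ S^n)_{n\in\Z}$ is a factor of that marginal. The $\sigma$-algebra it generates is then in $\fec$, so it is contained in $\ca(\kappa)$.
\end{proof}

\section{Damping lemma}\label{s:damp}

In this section we pass from a measure in $\fec$ to a subshift in $\Cec$.

\begin{Prop}\label{p:damp}
Let $\nu\in M(\Omega,S)$ be in $\fec$ and let $\vep>0$. There exist a Borel function $\phi\colon\Omega\to[0,1]$ with $\int\phi\,d\nu>1-\vep$ and a subshift $W$ with $(W,S)\in\Cec$ such that
\[
D(z):=\big(\phi(S^nz)\,z_n\big)_{n\in\Z}\in W\quad\text{for every }z\in\Omega.
\]
\end{Prop}

\begin{proof}
\emph{Step 1: the weight.} Fix $\delta\in(0,1)$ with $(1-\delta)e^{-\delta}>1-\vep$. By regularity of $P_\nu$, there is a compact set $K\subset M(\Omega)$, consisting of ergodic measures in $\cf$, with $P_\nu(K)>1-\delta$. Metrize $M(\Omega)$ by
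\[
d(\mu,\mu'):=\sum_{i\geq1}2^{-i}\Big|\int f_i\,d\mu-\int f_i\,d\mu'\Big|,
\]
where $(f_i)$ is dense in the unit ball of $C(\Omega)$. Define continuous functions on $\Omega$ by
\[
\psi_n(z):=d\Big(\frac1n\sum_{m=1}^n\delta_{S^mz},\,K\Big).
\]
Replacing $z$ by $Sz$ changes only one of the $n$ Dirac masses, so
\begin{equation}\label{eq:slow}
|\psi_n-\psi_n\circ S|\leq 2/n.
\end{equation}
By the ergodic theorem,
\begin{equation}\label{eq:birk}
\psi_n\to d(\mu,K)\quad\text{$\mu$-a.e., for each }\mu\in M^e(\Omega,S).
\end{equation}
In particular, $\nu(\{\psi_n\to0\})\geq P_\nu(K)>1-\delta$. Egorov's theorem yields a Borel set $B$ with $\nu(B)>1-\delta$ and integers $n_j\geq2^j$ such that $\psi_{n_j}\leq2^{-j}\delta$ on $B$ for all $j\geq1$. With the convention $e^{-\infty}=0$, put
\[
\phi:=\exp\Big(-\sum_{j\geq1}\psi_{n_j}\Big),\qquad
a:=\exp\Big(\sum_{j\geq1}\big(\psi_{n_j}-\psi_{n_j}\circ S\big)\Big).
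\]
Since $\phi\geq e^{-\delta}$ on $B$, we have $\int\phi\,d\nu>1-\vep$. Furthermore:
\begin{enumerate}[(a)]
\item $\phi$ is upper semicontinuous, being a decreasing limit of continuous functions.
\item $a$ is continuous and strictly positive, since its series converges uniformly by \eqref{eq:slow}. Passing to the limit in the partial sums gives $\phi\circ S=a\phi$ everywhere.
\item If $\mu$ is ergodic and $\mu\notin K$, then $d(\mu,K)>0$, so $\phi=0$ $\mu$-a.e.\ by \eqref{eq:birk}.
\end{enumerate}

\emph{Step 2: the subshift.} Let
\[
X:=\{(z,t)\in\Omega\times[0,1]:\ t\leq\phi(z)\},\qquad T(z,t):=(Sz,a(z)t).
\]
By (a), $X$ is compact. By (b), $T$ is continuous and maps $\{z\}\times[0,\phi(z)]$ bijectively onto $\{Sz\}\times[0,\phi(Sz)]$, so it is a homeomorphism of $X$. Put
\[
f(z,t):=tz_0,\qquad p(x):=(f(T^nx))_{n\in\Z},\qquad W:=p(X).
\]
The map $p\colon X\to\Omega$ is continuous and $p\circ T=S\circ p$, so $W$ is a subshift. Since $T^n(z,\phi(z))=(S^nz,\phi(S^nz))$, we have $D(z)=p(z,\phi(z))\in W$.

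\emph{Step 3: its ergodic measures.} Let $\eta\in M^e(W,S)$. Then $\eta=p_*\lambda$ for some $\lambda\in M^e(X,T)$. (Take $x$ with $p(x)$ generic for $\eta$, then a limit point of the empirical measures of $x$, and then a typical ergodic component of this limit.) The invariant set $\{t=0\}$ has $\lambda$-measure $1$ or $0$.

In the first case, $\eta$ is the Dirac mass at the zero sequence, which is in $\cf$. In the second case, $0<t\leq\phi(z)$ holds $\lambda$-a.e. The ratio $t/\phi(z)$ is $T$-invariant by (b), hence $\lambda$-a.e.\ constant. So $(z,t)\mapsto z$ is an isomorphism from $\lambda$ onto an ergodic measure $\mu$ on $\Omega$. As $\phi>0$ $\mu$-a.e., (c) shows that $\mu\in K$. Therefore $\lambda$ is in $\cf$, and so is its factor $\eta$. By Lemma~\ref{l:ec}, $(W,S)\in\Cec$.
\end{proof}

\begin{Remark}
Step 3 controls only the ergodic measures of $W$, and this is why the argument concerns $\fec$. Some restriction is unavoidable: the analogue of Theorem~\ref{t:A} for an arbitrary characteristic class is false \cite[Proposition~F]{GLR}.
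\end{Remark}

\section{Concatenation lemma}\label{s:conc}

We now turn a correlation inside a Furstenberg system into a correlation with $\bfu$ itself. We use two properties of the averages: for bounded $c\colon\Z\to\C$, $h\in\Z$ and $M\geq0$,
\begin{equation}\label{eq:av}
\Av_{n\leq N}\big(c(n+h)-c(n)\big)\to0
\quad\text{and}\quad
\Av_{n\leq N}\ind{\{n\leq M\}}\to0\qquad(N\to\infty).
\end{equation}

\begin{Prop}\label{p:conc}
Let $\bfu\in\Omega$ be generic for $\kappa$ along $(N_k)$. Let $W$ be a subshift and let $\Phi\colon\Omega\to W$ be a Borel map commuting with $S$. Then there exists $\bfv\in\Omega$ such that every invariant measure on $X_{\bfv}$ is carried by $W$, and
\[
\limsup_{k\to\infty}\ \re\Av_{n\leq N_k}\bfu(n)\bfv(n)\ \geq\ \alpha:=\re\int y_0\,\Phi(y)_0\,d\kappa(y).
\]
\end{Prop}

\begin{proof}
\emph{Step 1: blocks of a fixed length.} Fix $H\geq1$ and consider the continuous function
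\[
Q(y):=\max_{w\in W}\ \re\frac1H\sum_{0\leq h<H}y_hw_h\qquad(y\in\Omega).
\]
The choice $w=\Phi(y)$ and the invariance of $\kappa$ give $\int Q\,d\kappa\geq\alpha$. For $n\in\Z$, let $w^{(n)}\in W$ attain the maximum in $Q(S^n\bfu)$. For $0\leq r<H$, define $\bfv_{H,r}\in\Omega$ by
\[
\bfv_{H,r}(n+h):=w^{(n)}_h\qquad(n\equiv r \bmod H,\ \ 0\leq h<H).
\]
Then $\sum_{r}\bfv_{H,r}(n)=\sum_{h}w^{(n-h)}_h$ for every $n$. By \eqref{eq:av}, as $N\to\infty$,
\begin{align*}
\frac1H\sum_{0\leq r<H}\re\Av_{n\leq N}\bfu(n)\bfv_{H,r}(n)
&=\frac1H\sum_{0\leq h<H}\re\Av_{n\leq N}\bfu(n+h)\,w^{(n)}_h+o(1)\\
&=\Av_{n\leq N}Q(S^n\bfu)+o(1).
\end{align*}
Along $(N_k)$, the last expression tends to $\int Q\,d\kappa$. Hence, for some $r=r_H$, the sequence $\bfv_H:=\bfv_{H,r_H}$ satisfies
\[
\limsup_{k\to\infty}\ \re\Av_{n\leq N_k}\bfu(n)\bfv_H(n)\geq\alpha.
\]

\emph{Step 2: letting the length grow.} Put $M_0:=0$. For $H=1,2,\ldots$, choose a term $M_H\geq M_{H-1}+H$ of $(N_k)$ such that
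\[
\re\Av_{n\leq M_H}\bfu(n)\bfv_H(n)>\alpha-\frac1H
\quad\text{and}\quad
\Av_{n\leq M_H}\ind{\{n\leq M_{H-1}\}}<\frac1H.
\]
Let $\bfv$ agree with $\bfv_H$ on $I_H:=(M_{H-1},M_H]$ for each $H$, and with an arbitrary element of $W$ on $(-\infty,0]$. Then $\re\Av_{n\leq M_H}\bfu(n)\bfv(n)>\alpha-3/H$ for all $H$, which gives the required inequality.

\emph{Step 3: invariant measures.} Call an integer a \emph{cut} if, for some $H$, it is the first element of $I_H$ or an element of $I_H$ congruent to $r_H$ modulo $H$. On any interval without cuts, $\bfv$ agrees with an element of $W$. An interval of length $H$ lying to the right of $M_{H-1}$ meets at most two of the $I_j$, so it contains at most four cuts. Thus any interval of length $L$ contains at most $M_{H-1}+4(L/H+1)$ cuts. As $H$ is arbitrary, the number of cuts is $o(L)$, uniformly in the position of the interval.

Fix $m\geq1$, and let $U_m$ be the open set of those $y\in\Omega$ which agree with no element of $W$ on $[-m,m]$. If $S^n\bfv\in U_m$, then $[n-m,n+m]$ contains a cut. So there are numbers $\vep_L\to0$ such that
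\[
\frac1L\sum_{0\leq i<L}\ind{U_m}(S^iy)\leq\vep_L
\]
for every $y$ in the orbit of $\bfv$. The left-hand side is lower semicontinuous in $y$, so the bound holds on all of $X_{\bfv}$. Integrating, we get $\mu(U_m)=0$ for each $\mu\in M(X_{\bfv},S)$. Since $W$ is closed, $\bigcup_mU_m=\Omega\setminus W$, and therefore $\mu(W)=1$.
\end{proof}

\section{Proofs of main theorems}

\subsection{Proof of Theorem~\ref{t:B}}

Let $g\colon\Omega\to\D$ be a Borel version of $\E^\kappa(\pi_0\,|\,\ca(\kappa))$.

\paragraph{Upper bound}
Take $(X,T)\in\Cec$, $x\in X$ and a continuous $f\colon X\to\D$. Pass to a subsequence of $(N_k)$ which realizes the upper limit in \eqref{eq:formula} and along which $\Av_{n\leq N_k}\delta_{(S^n\bfu,T^nx)}$ converges. The limit $\rho$ is $S\times T$-invariant and has first marginal $\kappa$. By Lemma~\ref{l:join}, $f_\rho$ is $\ca(\kappa)$-measurable, so the upper limit equals
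\[
\Big|\int\pi_0\otimes f\,d\rho\Big|=\Big|\int\pi_0\,f_\rho\,d\kappa\Big|=\Big|\int g\,f_\rho\,d\kappa\Big|\leq\|g\|_{L^1(\kappa)}.
\]

\paragraph{Lower bound}
Put $s:=\bar g/|g|$ where $g\neq0$, and $s:=0$ elsewhere. The map
\[
G\colon\Omega\to\Omega,\qquad G(y):=(s(S^ny))_{n\in\Z},
\]
commutes with $S$ and is $\ca(\kappa)$-measurable, so $\nu:=G_*\kappa$ is in $\fec$. Given $\vep>0$, take $\phi$, $W$ and $D$ from Proposition~\ref{p:damp}. Then $\Phi:=D\circ G$ maps $\Omega$ into $W$ and commutes with $S$. The function $\Phi(y)_0=\phi(G(y))\,s(y)$ is $\ca(\kappa)$-measurable, whence
\[
\int y_0\,\Phi(y)_0\,d\kappa(y)=\int|g|\cdot(\phi\circ G)\,d\kappa
\geq\|g\|_{L^1(\kappa)}-\int(1-\phi)\,d\nu>\|g\|_{L^1(\kappa)}-\vep.
\]
Let $\bfv$ be given by Proposition~\ref{p:conc}. Each ergodic measure on $X_{\bfv}$ is an ergodic measure on $W$, so $(X_{\bfv},S)\in\Cec$ by Lemma~\ref{l:ec}. For this system, the point $x=\bfv$ and the function $f=\pi_0$, the upper limit in \eqref{eq:formula} exceeds $\|g\|_{L^1(\kappa)}-\vep$. \qed

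\subsection{Proof of Theorem~\ref{t:A}}\label{s:proofA}

Suppose that $\bfu\perp\Cec$, and let $\kappa\in V_S(\bfu)$ be obtained along $(N_k)$. The left-hand side of \eqref{eq:formula} vanishes, so $\E^\kappa(\pi_0\,|\,\ca(\kappa))=0$. This is \eqref{eq:veech}.

Conversely, suppose that \eqref{eq:ort} fails for some $(X,T)\in\Cec$, $x\in X$ and $f\in C(X)$, where we may assume $|f|\leq1$. Choose $(N_k)$ along which the averages in \eqref{eq:ort} stay away from $0$ and $\bfu$ is generic for some $\kappa$. By \eqref{eq:formula}, $\E^\kappa(\pi_0\,|\,\ca(\kappa))\neq0$, so \eqref{eq:veech} fails.

For the subsequence version in Remark~\ref{r:versions}, take $(N_k)$ in both paragraphs to be a subsequence of the prescribed sequence. \qed

\subsection{Logarithmic case}\label{s:log}

Now let $\Av_{n\leq N}c(n)$ stand for $\big(\sum_{n\leq N}c(n)/n\big)\big/\sum_{n\leq N}1/n$ in all the definitions. Summation by parts gives
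\[
\Big|\sum_{n\leq N}\frac{c(n+1)-c(n)}n\Big|\leq2\|c\|_\infty,
\]
and the harmonic series diverges, so \eqref{eq:av} remains true. In particular, limits of logarithmic empirical measures are invariant. Ces\`aro convergence implies logarithmic convergence, so ergodic measures remain visible and the class $\Cec$ does not change. Lemma~\ref{l:join} and Proposition~\ref{p:damp} therefore apply as they stand. The remaining proofs use only \eqref{eq:av} and the fact that $\Av_{n\leq N}$ is a convex combination, so they hold word for word.

\end{document}
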